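# A short proof of Ni's splitting theorem for the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni proved that a simply connected complete Ricci flow with bounded nonnegative sectional curvature is the product of a compact manifold and a manifold diffeomorphic to Euclidean space, and that the second factor carries a strictly convex exhaustion function at every positive time. We give a short proof of the full theorem. The heat kernel estimates and the tensor maximum principle of the original argument are replaced by a truncation of the Busemann function and two applications of an elementary scalar maximum principle. We also recover the examples, in each dimension at least four, on which the flow does not preserve nonnegative sectional curvature.

## §0 Introduction

Many applications of the Ricci flow begin with a curvature inequality that survives under the flow. On closed manifolds, Hamilton established this for nonnegative sectional curvature in dimension three [H1] and for nonnegative curvature operator in all dimensions [H2]. Shi [Sh1, Sh2] carried the theory over to complete manifolds of bounded curvature. From dimension four on, nonnegative sectional curvature can be lost. The first examples are due to Ni [N], and closed ones were found later by Böhm and Wilking [BW] and by Bettiol and Krishnan [BK].

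Ni's examples come from his main result, the splitting theorem [N, Theorem 2.3]. It says that if a simply connected complete flow of bounded curvature does keep its sectional curvature nonnegative, then the soul splits off isometrically, and the other factor has a strictly convex exhaustion function at positive times. The purpose of this paper is to give a short proof of that theorem, which is Theorem 2.1 below.

We keep the geometric plan of [N], which goes back to Ni and Tam [NT]: deform the Busemann function by the heat equation, and split the manifold along the kernel of the Hessian. The difficulty is to show that the deformed function is convex, since the initial function is unbounded and has no pointwise Hessian bound. In [N] this takes a mean value inequality, a Harnack inequality and Gaussian bounds for the time-dependent heat kernel, followed by a maximum principle for tensors of prescribed integral growth. We neither use nor reprove these results. Two observations take their place.

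First, the Busemann function is an exhaustion, so it can be made constant outside a compact set with an arbitrarily small loss of convexity. It therefore suffices to study bounded solutions. Second, along the Ricci flow a solution of the heat equation satisfies
$$(\partial_t-\Delta)v^2=-2|\nabla v|^2,\qquad (\partial_t-\Delta)|\nabla v|^2=-2|\nabla^2v|^2 .$$
A subsolution whose square is dissipated by a bounded function in this way obeys the maximum principle with no growth condition (Theorem 1.1). Thus a bound for $v$ controls the gradient, and the bound for the gradient controls the negative part of the Hessian.

The individual devices are classical. Adding a lower order quantity is Bernstein's method. Localizing by a quadratic term goes back to Keller [K] and Osserman [Os], and was used for the Ricci flow by Chen [Ch]. Barriers are due to Calabi [Ca], the smoothing to Greene and Wu [GW1], and the argument for the kernel to Hamilton [H2]. Our contribution is to combine them so that the analysis in [N] becomes unnecessary.

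Among later papers, the closest is that of Flower, Lee and Schulze [FLS, §7]. They construct a proper convex solution under the weaker bound $|\mathrm{Rm}|\le\alpha/t$, using the heat kernel of the flow. Lee and Tam [LT] prove scalar maximum principles in the barrier sense for subsolutions bounded a priori by $\alpha/t$. Li and Zhang [LZ] also estimate a Hessian through a smallest eigenvalue. Cabezas-Rivas and Wilking [CW, Theorem 5.1] split off the soul without any flow, under the stronger hypothesis of nonnegative complex sectional curvature.

## §1 Convex solutions of the heat equation

Throughout, $M^n$ is connected and noncompact, and $g(t)$, $0\le t\le T$, is a smooth family of complete metrics with
$$\partial_tg=-2\operatorname{Ric},\qquad \sec\ge0,\qquad \operatorname{Ric}\le\Lambda g \tag{1.1}$$
for a constant $\Lambda>0$. Given $\sec\ge0$, the last condition just says that the curvature is bounded. Our sign convention makes $R_{ijij}$ a sectional curvature. We write $\Box=\partial_t-\Delta_{g(t)}$. An *exhaustion* is a continuous function with compact sublevel sets. From linear parabolic theory we need only the Dirichlet problem on compact domains, with its weak and strong maximum principles, and the local Schauder estimates.

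A continuous function $P$ satisfies $\Box P\le h$ at a point *in the barrier sense* if some smooth function $\tilde P\le P$, defined near the point and equal to $P$ at it, satisfies the inequality there. The inequality $\Box P\ge h$ is defined in the same way with $\tilde P\ge P$.

For a smooth solution of $\Box v=0$, let $\eta=\nabla^2v$ have eigenvalues $\lambda_1\le\dots\le\lambda_n$, and put
$$\mu=\max(0,-\lambda_1),\qquad \sigma_k=\lambda_1+\dots+\lambda_k .$$
We begin with some standard computations.

**Lemma 1.1.** *If $\Box v=0$, then*
$$\Box v^2=-2|\nabla v|^2,\qquad \Box|\nabla v|^2=-2|\eta|^2, \tag{1.2}$$
$$\partial_t\eta_{ij}=\Delta\eta_{ij}+2R_{ipjq}\eta_{pq}-R_{ip}\eta_{pj}-R_{jp}\eta_{ip}. \tag{1.3}$$
*Moreover, in the barrier sense:*

1. *$\Box|\nabla v|\le0$ where $\nabla v\ne0$;*
2. *$\Box\mu\le2\Lambda\mu$ where $\mu>0$;*
3. *$\Box\sigma_k\ge0$ where $\eta\ge0$.*

*Proof.* The first identity in (1.2) is immediate. The second is Bochner's formula, whose Ricci term cancels against $\partial_tg^{ij}$. Together with $|\nabla|\nabla v||\le|\eta|$ it gives (1).

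Put $S_{ijk}=\nabla_iR_{jk}+\nabla_jR_{ik}-\nabla_kR_{ij}$. Since $\partial_t\Gamma_{ij}^k=-S_{ijk}$, we have $\partial_t\eta_{ij}=\nabla_i\nabla_j\Delta v+S_{ijk}v_k$. Commuting derivatives shows that $\nabla_i\nabla_j\Delta v$ is the right side of (1.3) minus $S_{ijk}v_k$. This proves (1.3).

Choose an orthonormal eigenbasis $e_i$ of $\eta$ at $(x_0,t_0)$. Extend it by radial parallel transport at time $t_0$, and then in time by $\partial_te_i=\operatorname{Ric}(e_i)$. The frame remains orthonormal, and $\nabla e_i=0$, $\Delta e_i=0$ at $(x_0,t_0)$. At that point (1.3) gives
$$\Box\big(\eta(e_i,e_i)\big)=2\sum_pR_{ipip}\lambda_p\ge2R_{ii}\lambda_1 ,$$
with no sum over $i$. Hence $-\eta(e_1,e_1)\le\mu$ is a barrier for (2), and $\sum_{i\le k}\eta(e_i,e_i)\ge\sigma_k$ is a barrier for (3). ∎

Fix $o\in M$, let $d_t$ be the $g(t)$-distance from $o$, and set
$$\psi=e^{2\Lambda t}\big(d_t^2+(2n+1)t\big).$$
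Since $g(t)\ge e^{-2\Lambda t}g(0)$, we have $\psi\ge d_0^2$. So $\psi$ is an exhaustion of $M\times[0,T]$.

**Lemma 1.2.** *At every point, $\psi$ has a smooth upper barrier $\tilde\psi$ which satisfies there*
$$\Box\tilde\psi>0,\qquad |\nabla\tilde\psi|^2\le4e^{2\Lambda T}\psi .$$

*Proof.* Let $\gamma:[0,1]\to M$ be a minimizing $g(t_0)$-geodesic from $o$ to $x_0$. For $x=\exp_{x_0}\xi$ near $x_0$, extend $\xi$ parallel along $\gamma$ and put $\gamma_x(s)=\exp_{\gamma(s)}(s\xi(s))$, all with respect to $g(t_0)$. The energy
$$\mathcal E(x,t)=\int_0^1|\gamma_x'|^2_{g(t)}\,ds$$
is smooth and at least $d_t^2(x)$, with equality at $(x_0,t_0)$. At that point the variation formulas and (1.1) give
$$|\nabla\mathcal E|^2=4\mathcal E,\qquad \nabla^2\mathcal E\le2g,\qquad \partial_t\mathcal E\ge-2\Lambda\mathcal E .$$
Take $\tilde\psi=e^{2\Lambda t}(\mathcal E+(2n+1)t)$. ∎

The following maximum principle puts no restriction on the growth of $P$.

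**Theorem 1.1.** *Let $P\ge0$ be continuous on $M\times[0,T]$, with $\Box P\le0$ in the barrier sense wherever $P>0$ and $t>0$. Suppose that there is a bounded smooth function $Q$ with $\Box Q\le-P^2$. Then $P\le\sup_MP(\cdot,0)$.*

*Proof.* We may assume that $m=\sup_MP(\cdot,0)$ is finite and, after subtracting a constant, that $Q\le0$. Fix $\epsilon>0$. On the set $\{\psi<R^2\}$ put
$$\Phi=(1-\psi/R^2)^{-2},\qquad F=P+\epsilon Q-\epsilon\Phi .$$
The function $\Phi$ is increasing in $\psi$, with second derivative $6R^{-4}\Phi^2$. By Lemma 1.2,
$$\Box\Phi\ge-CR^{-2}\Phi^2,\qquad C=24e^{2\Lambda T},$$
in the barrier sense. Since $F\to-\infty$ as $\psi\to R^2$, the function $F$ attains its maximum.

Suppose that this maximum exceeds $m$. At the maximum point we then have $t>0$ and $P>\epsilon\Phi$. Replacing $P$ and $\Phi$ by their barriers, we find there
$$0\le\Box F\le\epsilon\big(-P^2+CR^{-2}\Phi^2\big)<\epsilon\Phi^2\big(CR^{-2}-\epsilon^2\big).$$
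This is impossible when $R^2\ge C/\epsilon^2$. For such $R$, therefore, $P\le m-\epsilon Q+\epsilon\Phi$. Let $R\to\infty$ and then $\epsilon\to0$. ∎

**Corollary 1.1.** *Let $v$ be a bounded smooth solution of $\Box v=0$ on $M\times[0,T]$. Suppose that $|\nabla v|\le L$ and $\nabla^2v\ge-\beta g$ at $t=0$, where $\beta\ge0$. Then $|\nabla v|\le L$ and $\nabla^2v\ge-\beta e^{2\Lambda t}g(t)$ for all $t$.*

*Proof.* By Lemma 1.1, Theorem 1.1 applies to $P=|\nabla v|$ and $Q=v^2$. Now that $|\nabla v|$ is bounded, it also applies to $P=e^{-2\Lambda t}\mu$ and $Q=|\nabla v|^2$. ∎

We next produce bounded initial data. All quantities in the following lemma refer to $g(0)$.

**Lemma 1.3.** *Let $b\ge0$ be a convex $1$-Lipschitz exhaustion. There are smooth functions $u_j\to b$, each constant outside a compact set, such that*
$$0\le u_j\le b+1,\qquad |\nabla u_j|\le2,\qquad \nabla^2u_j\ge-\tfrac2j\,g .$$

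*Proof.* Put $f=\chi\circ b$, where
$$\chi(s)=\frac j2-\frac{(j-s)_+^2}{2j}.$$
On $[0,\infty)$ we have $0\le\chi'\le1$, and $\chi'$ is $\frac1j$-Lipschitz. Thus $f$ is $1$-Lipschitz and $0\le f\le b$. It equals $b-b^2/(2j)$ on the compact set $\{b\le j\}$ and is constant elsewhere. Taylor's formula for $\chi$ and the convexity of $b$ give, along every geodesic $c$,
$$f(c(s))+f(c(-s))-2f(c(0))\ge-|c'|^2s^2/j. \tag{1.4}$$

We smooth $f$ by the convolution of [GW1]. Let $\rho$ be a smooth radial probability density supported in the unit ball of $\mathbb R^n$, and set
$$u(x)=\int_{T_xM}f(\exp_x\delta\xi)\,\rho(\xi)\,d\xi .$$
Then $|u-f|\le\delta$, and $u$ is constant outside the $\delta$-neighbourhood of $\{b\le j\}$. So we need only consider $x$ in a fixed compact set. For small $\delta$, the substitution $y=\exp_x\delta\xi$ writes $u$ as the integral of $f$ against a smooth kernel. Hence $u$ is smooth.

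Let $\gamma$ be a unit speed geodesic with $\gamma(0)=x$. Then $u\circ\gamma$ is the $\rho$-average of the functions $f\circ c_\xi$, where $c_\xi(s)=\exp_{\gamma(s)}\delta\xi(s)$ and $\xi(s)$ is parallel. These curves depend smoothly on all parameters and equal $\gamma$ when $\delta=0$. They therefore have speed $1+O(\delta)$ and covariant acceleration $O(\delta)$, uniformly. The first fact gives $|\nabla u|\le1+O(\delta)$.

By the second, $c_\xi(s)$ lies within $O(\delta)s^2+O(|s|^3)$ of the corresponding point on its tangent geodesic at $s=0$. Apply (1.4) to that geodesic, use the Lipschitz bound for $f$, and average over $\xi$. Dividing by $s^2$ and letting $s\to0$ gives $(u\circ\gamma)''(0)\ge-1/j-O(\delta)$. Take $u_j=u$ with $\delta\le1/j$ small enough. ∎

**Theorem 1.2.** *Let $b\ge0$ be a convex $1$-Lipschitz exhaustion of $(M,g(0))$. There is a smooth solution of $\Box v=0$ on $M\times(0,T]$ with $\nabla^2v\ge0$ and $v\ge b$.*

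*Proof.* Solve the Dirichlet problem with initial and boundary values $u_j$ on an increasing sequence of smooth compact domains filling $M$. The solutions lie between $0$ and $\sup u_j$. By the Schauder estimates, a subsequence converges to a bounded solution $v_j$, smooth on $M\times[0,T]$, with $v_j(\cdot,0)=u_j$.

Put $\epsilon_j=2e^{2\Lambda T}/j$. Corollary 1.1 gives $\nabla^2v_j\ge-\epsilon_jg$, so $\partial_tv_j=\Delta v_j\ge-n\epsilon_j$. On the other hand, $v_j-\psi$ attains its maximum, and by Lemma 1.2 it does so at $t=0$. Consequently
$$u_j-n\epsilon_jT\le v_j\le\psi+\sup_M\,(b+1-d_0^2).$$
The supremum is finite because $b$ is Lipschitz. Thus the $v_j$ are locally uniformly bounded, and a subsequence converges smoothly on compact subsets of $M\times(0,T]$. Its limit has the stated properties. ∎

## §2 The splitting theorem and its consequences

We recall what is needed from Cheeger and Gromoll [CG]. On a complete noncompact manifold with $\sec\ge0$, the Busemann function with base point $p$ is
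$$b(x)=\sup_\gamma\lim_{s\to\infty}\big(s-d(x,\gamma(s))\big),$$
where $\gamma$ runs over the rays from $p$. It is a convex $1$-Lipschitz exhaustion. To obtain a *soul*, start with a nonempty sublevel set $C$ of $b$. As long as $C$ has a boundary $\partial C$, as a manifold, replace $C$ by the set of its points farthest from $\partial C$. The process ends with a closed connected submanifold whose normal bundle is diffeomorphic to the ambient manifold.

The next lemma is a form of Hamilton's strong maximum principle [H2, Lemma 8.2]. We include the proof.

**Lemma 2.1.** *Let $\Box v=0$ and $\eta=\nabla^2v\ge0$ on $M\times(0,T]$. For each $t_0\in(0,T]$, the kernel of $\eta(\cdot,t_0)$ has constant dimension and is parallel for $g(t_0)$.*

*Proof.* Let the kernel have its largest dimension $k$ at $x_0$. We may assume $k\ge1$. Then $\sigma_k\ge0$ everywhere and $\sigma_k(x_0,t_0)=0$.

Suppose that $\sigma_k(x_1,t_1)>0$ for some $t_1<t_0$. Take a connected smooth compact domain with $x_0$ and $x_1$ in its interior. Solve the heat equation on it with zero boundary values, starting at time $t_1$ from a nonzero bump function between $0$ and $\sigma_k$. This solution is positive at $(x_0,t_0)$. By Lemma 1.1(3) and the weak maximum principle it stays below $\sigma_k$, which is a contradiction. Hence $\sigma_k=0$ for $t<t_0$, and by continuity for $t=t_0$. So the kernel has dimension $k$ at every point at time $t_0$.

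Let $X$ be a local section of this kernel, extended independently of $t$. Since $\eta(X,X)$ is nonnegative and vanishes at time $t_0$, we have $(\partial_t\eta)(X,X)\le0$ at that time. When (1.3) is evaluated on $(X,X)$, the Ricci terms vanish and the curvature term is nonnegative. Thus $(\Delta\eta)(X,X)\le0$.

Differentiating $\eta(X,\cdot)=0$ gives $(\nabla_a\eta)(X,\cdot)=-\eta(\nabla_aX,\cdot)$, and in particular $(\nabla_a\eta)(X,X)=0$. Differentiating once more,
$$(\Delta\eta)(X,X)=2\sum_a\eta(\nabla_aX,\nabla_aX).$$
Since $\eta\ge0$, each $\nabla_aX$ lies in the kernel. ∎

We can now prove Ni's theorem. For compact $M$ it is trivial, with $M_1$ a point, so we retain the conventions of §1.

**Theorem 2.1.** *Let $(M,g(t))$, $0\le t\le T$, be a simply connected complete Ricci flow with bounded nonnegative sectional curvature. There is a decomposition $M=N\times M_1$, independent of $t$, such that $g(t)=g_N(t)+g_1(t)$ for all $t\in[0,T]$ and the following hold.*

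1. *$N$ is compact with nonnegative sectional curvature, and $M_1$ is diffeomorphic to $\mathbb R^k$.*
2. *For each $t>0$, $(M_1,g_1(t))$ has a smooth exhaustion with positive definite Hessian.*
3. *For each $t\ge0$, every soul of $(M_1,g_1(t))$ is a point $q$, and the souls of $(M,g(t))$ are the corresponding slices $N\times\{q\}$.*

*Proof.* Apply Theorem 1.2 to a Busemann function of $g(0)$, made nonnegative by adding a constant. We obtain a solution $v$ which is a convex exhaustion at every positive time. Put $E_t=\ker\nabla^2v(\cdot,t)$.

Fix $t>0$. By Lemma 2.1 and de Rham's decomposition theorem, $(M,g(t))$ is a product $N\times M_1$ with $TN=E_t$. Along a complete geodesic in a slice $N\times\{y\}$, the function $v$ is affine and bounded below, hence constant. So $v$ is constant on every slice. Since $v$ is an exhaustion, $N$ is compact, and $v$ descends to an exhaustion of $M_1$ with positive definite Hessian. This function has exactly one critical point, a nondegenerate minimum. The Morse lemma and the gradient flow then show that $M_1$ is diffeomorphic to $\mathbb R^k$; see [GW2, Theorem 3(a)]. The factors inherit $\sec\ge0$. This proves (1) and (2) at time $t$.

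We show that the decomposition does not depend on $t$. Since $M$ is homotopy equivalent to $N$, the rank of $E_t$ is the top degree in which $H_*(M;\mathbb Z_2)$ is nonzero. The rank is therefore constant, and $E_t$ varies smoothly with $t$. We use twice the fact that a smooth family of subspaces of a vector space is constant if it has a frame whose derivative stays in the family.

At time $t$ the metric is a product and $\eta$ is pulled back from $M_1$. So every term on the right side of (1.3) vanishes when one argument lies in $E_t$. If $X(t)\in E_t$ is a smooth family of vectors at a fixed point, differentiating $\eta(X,\cdot)=0$ now gives $\partial_tX\in E_t$. Hence $E_t=E$ is independent of $t$.

For fixed $X\in E$ we have
$$\partial_t\big(g(X,\cdot)\big)=-2g(\operatorname{Ric}X,\cdot),\qquad \operatorname{Ric}X\in E .$$
Thus the space of covectors $g(t)(E,\cdot)$ is independent of $t$, and so is its annihilator $E^\perp$. The foliations tangent to $E$ and $E^\perp$ determine the decomposition. It is therefore the same for all $t>0$, and letting $t\to0$ shows that $g(0)$ is a product as well.

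A soul of $M_1$ is a closed connected manifold homotopy equivalent to $\mathbb R^k$. Its top homology group with $\mathbb Z_2$ coefficients is nonzero, so it is a point. The rest of (3) follows from the next lemma. ∎

**Lemma 2.2.** *Let $N$ be compact and $M_1$ complete and noncompact, both with $\sec\ge0$. The souls of $N\times M_1$ are the products of $N$ with the souls of $M_1$.*

*Proof.* We argue as in [N]. Both components of a ray in $N\times M_1$ are minimizing, so the $N$-component is constant. Also $\sqrt{a^2+r^2}-r\to0$ as $r\to\infty$ for bounded $a$. Hence the Busemann function based at $(p,q)$ is the pullback of the one based at $q$, and its sublevel sets have the form $N\times C$. The boundary of such a set is $N\times\partial C$, and the distance from $(x,y)$ to this boundary is $d(y,\partial C)$. Each step of the soul construction therefore commutes with taking the product with $N$. ∎

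The two applications given in [N] follow.

**Corollary 2.1.** *A complete simply connected manifold with bounded nonnegative curvature operator is the Riemannian product of a compact manifold with nonnegative curvature operator and a manifold diffeomorphic to $\mathbb R^k$. In dimension three, bounded nonnegative sectional curvature suffices.*

*Proof.* A complete metric of bounded curvature is the initial value of a complete Ricci flow of bounded curvature [Sh1]. Such a flow preserves nonnegativity of the curvature operator [H2, Sh2], so Theorem 2.1 applies. In dimension three the two curvature conditions coincide. ∎

**Remark 2.1.** This corollary is known without the curvature bound; see Noronha [No] and [CW].

For the examples, let $m\ge2$ and $l\ge0$. Give $G=SO(m+1)$ its standard bi-invariant metric, and let $H=SO(m)$ act on $V=\mathbb R^m\times\mathbb R^l$ through the first factor. Following [CG], equip
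$$M=(G\times V)/H,\qquad h\cdot(a,x)=(ah^{-1},hx),$$
with the quotient metric. This complete manifold is diffeomorphic to $TS^m\times\mathbb R^l$. It is simply connected, and every dimension at least four occurs.

Let $\mathfrak p$ be the orthogonal complement of $\mathfrak h$ in $\mathfrak g$. The vectors $(a\zeta,0)$ with $\zeta\in\mathfrak p$ project to a distribution $\mathcal D$ of rank $m$ on $M$. This is the horizontal distribution of the Levi-Civita connection on $TS^m$. It is not integrable, because $S^m$ is not flat.

**Corollary 2.2.** *These manifolds have bounded nonnegative sectional curvature. Any complete Ricci flow of bounded curvature starting from one of them has negative sectional curvatures at arbitrarily small positive times.*

*Proof.* The vertical space of $G\times V\to M$ consists of the values of the fields $W_\xi=(-a\xi,\xi x)$, $\xi\in\mathfrak h$. They satisfy $|\nabla W_\xi|\le C|\xi|\le C|W_\xi|$. For orthonormal horizontal fields $X,Y$ we have
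$$\langle\nabla_XY,W_\xi\rangle=-\langle Y,\nabla_XW_\xi\rangle,$$
so the vertical part $A_XY$ of $\nabla_XY$ has length at most $C$. O'Neill's formula [O],
$$\sec_M(X,Y)=\sec_{G\times V}(X,Y)+3|A_XY|^2,$$
proves the first assertion.

If the flow had $\sec\ge0$ on some interval $[0,T]$, Theorem 2.1 would split the initial metric as $N\times M_1$, with $\dim N=m$ by homology. A geodesic in a slice $N\times\{y\}$ is bounded. Its horizontal lift is a geodesic $(ae^{s\zeta},x+sw)$ of $G\times V$, which is bounded because $H$ is compact. So $w=0$, and horizontality gives $\zeta\in\mathfrak p$. Thus $TN\subset\mathcal D$, and the two distributions agree because their ranks do. This contradicts the nonintegrability of $\mathcal D$. ∎

**Remark 2.2.** The loss of nonnegative curvature in these examples can also be seen directly, by a first variation along flat planes in the spirit of [BW, BK]. Fix unit vectors $\zeta\in\mathfrak p$ and $e\in\mathbb R^m$. The surface $(\theta,r)\mapsto(\exp(\theta\zeta),re)$ is horizontal, flat and totally geodesic in $G\times V$, so its image in $M$ is flat and totally geodesic. Translations in $\theta$ extend to isometries of $M$. Hence the restriction of $\operatorname{Ric}$ to the surface depends only on $r$. Put $\varrho(r)=\operatorname{Ric}(\partial_\theta,\partial_\theta)$.

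The second fundamental form enters the Gauss equation quadratically. Therefore $\partial_t\sec(\partial_\theta,\partial_r)$ at $t=0$ equals the time derivative of the Gauss curvature of the surface, which is $\varrho''(r)$.

Now $M\to S^m$ is a Riemannian submersion with horizontal distribution $\mathcal D$. Its fibres are totally geodesic, since their preimages $aH\times V$ are. For an orthonormal basis $Y_i$ of $\mathcal D$, O'Neill's formulas give
$$\varrho(r)=\operatorname{Ric}_{S^m}(\zeta,\zeta)-\tfrac12\sum_i\big|R^{S^m}(\zeta,Y_i)(re)\big|^2 ,$$
where the norm is that of the fibre metric at $re$. The sum vanishes only at $r=0$. So $\varrho$ has a strict maximum there, and $\varrho''<0$ somewhere. The corresponding flat plane becomes negatively curved at once.
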